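\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbb{I}}

\begin{document}

\title[Posterior quantiles of a change point]{The law of the posterior quantiles of a change point for L\'evy likelihood ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z=(Z_t)_{t\in\R}$ be the likelihood ratio of a change-point model with stationary and independent increments. The error $\zeta_p$ of the posterior quantile of order $p$ is the solution of
\[\int_{-\infty}^{\zeta_p}Z_t\,dt=p\int_{-\infty}^{\infty}Z_t\,dt.\]
Paranjape and Rubin found the law of $\zeta_{1/2}$ for Gaussian white noise in 1975. We prove that, for every model in the class and every $p$,
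\[\P(\zeta_p>h)=\E\left[\rho_{\tau_h};\,\tau_h<\infty\right],\quad h\geq0,\]
where $\rho=pZ/(1-p+pZ)$ and $\tau$ is the inverse of $\int_0^{\cdot}\rho_t\,dt$. We extend this identity to finite horizons and finite samples, and we compute a double transform of the law from the Wiener--Hopf factors of $\log Z$. It follows that the optimal mean absolute error is $\int_0^\infty\E[Z_t/(1+Z_t)]dt$. For threshold models this gives the Bayes risk at every sample size and the sharp minimax constant. For a change in a sequence of independent observations, we determine the limiting minimax risk to within an additive $1/2$, whatever the two distributions are.
\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that the law of a process with stationary and independent increments changes at an unknown time $\theta$, and that $\theta$ is estimated by the quantile of order $p\in(0,1)$ of its posterior distribution under the flat prior. This paper is about the law of the resulting error $\zeta_p$, which is the solution of
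\begin{equation}\label{eq:zeta}
\int_{-\infty}^{\zeta_p}Z_t\,dt=p\int_{-\infty}^{\infty}Z_t\,dt,
\end{equation}
where $Z_t$ is the likelihood ratio of $\theta+t$ against the true value $\theta$. On the positive half-line $Z=e^{\xi}$, where $\xi$ is a L\'evy process started from $0$ and possibly killed, that is, sent to $-\infty$ at an independent exponential time. The model is described by the exponent $\Psi$ given by
\begin{equation}\label{eq:Psi}
\E\left[Z_t^z;\,Z_t>0\right]=e^{t\Psi(z)},\quad t\geq0,\ 0\leq\Re(z)\leq1.
\end{equation}
On the negative half-line $Z_{-t}=\widehat Z_t$, where $\widehat Z$ is an independent process of the same kind with exponent $\Psi(1-z)$. Equivalently, for any non-negative functional $G$,
\begin{equation}\label{eq:dual}
\E\big[G(\widehat Z_s,\,s\leq t);\,\widehat Z_t>0\big]=\E\big[Z_t\,G(1/Z_s,\,0\leq s\leq t);\,Z_t>0\big].
\end{equation}
We refer to \cite{GKN} for this class of experiments and to \cite{Bertoin96} for background on L\'evy processes.

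These processes are the limiting likelihood ratios of many problems in which a discontinuity has to be located. The process $\xi$ is a Brownian motion with drift for a discontinuous signal in white noise, and a Poisson process with drift for a jump of a density or of an intensity, see \cite{IH,Dachian}. It is a compound Poisson process in threshold regression and autoregression, see \cite{Yu,CK,GHH}. In such problems the maximum likelihood estimator is in general inefficient. By the theory of Ibragimov and Has'minskii \cite{IH}, the asymptotic minimax bound is attained by Bayes estimators, and for the absolute error it equals $\E[|\zeta_{1/2}|]$. The other quantiles are the endpoints of the usual credible intervals. The general theory, however, provides neither the value of the bound nor the law of the estimator which attains it.

The exact results available are of two kinds. The first kind concerns the maximum likelihood estimator, whose error is the location of the maximum of $Z$ and is therefore accessible to fluctuation theory. We mention Hinkley \cite{Hinkley} for independent sequences, Bhattacharya and Brockwell \cite{BB} for the Brownian case and Pflug \cite{Pflug} for the Poisson case.

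The second kind concerns Bayes estimators in the Brownian case $\Psi(z)=z(z-1)/2$. The work closest to ours is that of Paranjape and Rubin \cite{PR}, who obtained the distribution of $\zeta_{1/2}$ in this case. After Golubev \cite{Golubev}, Rubin and Song \cite{RS} showed by means of difference equations that the posterior mean has variance $16\sum_{n\geq1}n^{-3}$, see also \cite{NKL}. When $\xi$ has jumps other than killing, we know of no formula in the literature for the law or the risk of a posterior quantile. Limits of Bayes estimators in such models are studied by simulation, as in \cite{Dachian,CK}. Still less is known at a finite sample size, see the discussion in \cite{Enikeeva}.

Here we determine the law of $\zeta_p$ for every $\Psi$ and every $p$, both on the whole line and on a bounded observation window. The answer is expressed through the posterior probability in the much simpler problem of testing the pre-change law against the post-change law. The risk then becomes a single integral of $1/\Psi$. Our method is specific to quantiles and does not give the law of the posterior mean.

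The proof writes $\{\zeta_p>h\}$ as a comparison between the integrals of $Z$ on the two sides of $h$. In the compound Poisson case we remove an interval around $h$ which contributes equally to the two sides. This leads to a renewal equation that can be solved, and the general case follows by approximation. Cancelling exponential holding times against each other is the device used by Kaminsky, Luks and Nelson \cite{KLN} for their gladiator game, and the clock which appears is a smoothed form of the occupation time in the equivalence principle of Sparre Andersen \cite{SA}, see also \cite{Bertoin93}. To express the law analytically we use the Wiener--Hopf type factorization of exponential functionals of Pardo, Patie and Savov \cite{PPS}, in the general form due to Patie and Savov \cite{PS}.

We now fix the notation. For $p\in[0,1)$ and $x\geq0$ we write $p\circ x=px/(1-p+px)$, so that $(p\circ x)\circ y=p\circ(xy)$. For $t,h\geq0$ we set
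\begin{equation}\label{eq:rho}
\rho_t=p\circ Z_t,\qquad C_t=\int_0^t\rho_s\,ds,\qquad \tau_h=\inf\{t\geq0;\ C_t>h\}.
\end{equation}
For $T\in(0,\infty)$, let $\zeta_p^T$ be defined by \eqref{eq:zeta} with $Z$ replaced by $Z\,\I_{[-UT,(1-U)T]}$, where $U$ is uniform on $(0,1)$ and independent of $Z$. This is the error of the posterior quantile when the observations are made on $[0,T]$ and $\theta$ has the uniform prior. We put $\zeta_p^\infty=\zeta_p$ and $t/\infty=0$.

For $\lambda\geq0$, the Wiener--Hopf factorization provides two Bernstein functions $\phi^\lambda_\pm$, the Laplace exponents of the ladder height processes, such that
\begin{equation}\label{eq:wh}
\lambda-\Psi(z)=\phi_+^\lambda(-z)\,\phi_-^\lambda(z),\quad z\in i\R.
\end{equation}
The Bernstein-gamma function of a Bernstein function $\phi\not\equiv0$ is
\[W_\phi(z)=\lim_{n\to\infty}\frac{\phi(1)\cdots\phi(n)\,\phi(n)^z}{\phi(z)\phi(z+1)\cdots\phi(z+n)}.\]
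It is analytic and has no zeros on $\Re(z)>0$, see \cite[Section 4]{PS}. We set
\[\Theta_\lambda(z)=\frac{W_{\phi_+^\lambda}(1-z)\,W_{\phi_-^0}(z)}{W_{\phi_+^0}(1-z)\,W_{\phi_-^\lambda}(z)},\quad 0<\Re(z)<1.\]
Our only hypothesis, in force throughout the paper, says that $Z$ is a likelihood ratio and that a change does occur.
\begin{enumerate}
\item[($\mathcal H$)] $\E[Z_1]\leq1$ and $Z$ is not identically equal to $1$.
\end{enumerate}
Under ($\mathcal H$), the process $Z$ is a.s.\ integrable by Lemma \ref{lem:decay} below. Since $\{Z>0\}$ is an interval around $0$, the variables $\zeta_p^T$ are well defined.

\begin{theorem}\label{thm:main}
Assume that ($\mathcal H$) holds.
\begin{enumerate}
\item For any $p\in(0,1)$, $T\in(0,\infty]$ and $h\geq0$,
\begin{equation}\label{eq:main}
\P\left(\zeta_p^T>h\right)=\E\left[\left(1-\frac{\tau_h}{T}\right)\rho_{\tau_h};\ \tau_h<T\right].
\end{equation}
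\item For any $\lambda>0$ and $0<\sigma<\Re(z)<1$,
\begin{multline}\label{eq:transform}
\int_0^\infty\!\!\int_0^\infty e^{-\lambda h}c^{z-1}\,\P\left(\zeta_{1/(1+c)}>h\right)dh\,dc\\
=\frac{\pi}{2i\,\Psi(z)\Theta_\lambda(z)}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\Psi(w)\Theta_\lambda(w)}{\lambda-\Psi(w)}\,\frac{dw}{\sin(\pi w)\sin(\pi(z-w))},
\end{multline}
and all the integrals converge absolutely.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:left}
The reflected process $(Z_{-t})_{t\in\R}$ also satisfies ($\mathcal H$), and its quantile of order $1-p$ is $-\zeta_p^T$. Hence $\P(\zeta_p^T<-h)$ is obtained on replacing $(\Psi(z),p)$ by $(\Psi(1-z),1-p)$, and the theorem describes the whole law.
\end{remark}

Section \ref{sec:cons} presents the statistical consequences of the theorem. Section \ref{sec:ratio} contains the identity for exponential functionals on which it rests. The theorem is proved in Section \ref{sec:proof} and the corollaries in Section \ref{sec:cor}.

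\section{Some consequences of Theorem \ref{thm:main}}\label{sec:cons}

We begin with moments and risks. The posterior quantile of order $p$ is the Bayes estimator for the loss $\ell_p(x)=(1-p)x^++px^-$, where $x$ is the estimate minus $\theta$. Thus $\E[\ell_p(\zeta_p^T)]$ is the Bayes risk on $[0,T]$.

\begin{corollary}\label{cor:risk}
Let $p\in(0,1)$ and $T\in(0,\infty]$.
\begin{enumerate}
\item For $m=1,2,\ldots$,
\[\E\left[\big((\zeta_p^T)^+\big)^m\right]=m!\int_{0<t_1<\cdots<t_m<T}\left(1-\frac{t_m}{T}\right)\E\left[\rho_{t_1}\cdots\rho_{t_{m-1}}\rho_{t_m}^2\right]dt_1\cdots dt_m.\]
Moreover, $\P(\zeta_p^T>h)\leq\big(\frac{p}{1-p}\big)^xe^{h\Psi(x)}$ for $h\geq0$ and $x\in(0,1]$.
\item The Bayes risk is
\begin{equation}\label{eq:risk}
\E\left[\ell_p(\zeta_p^T)\right]=\int_0^T\left(1-\frac tT\right)\E\left[\frac{p(1-p)Z_t}{1-p+pZ_t}\right]dt.
\end{equation}
\item Writing $z=\frac12+iu$, we have
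\begin{align}
\E\left[|\zeta_{1/2}|\right]&=\int_0^\infty\E\left[\frac{Z_t}{1+Z_t}\right]dt=-\frac12\int_\R\frac{du}{\Psi(z)\cosh(\pi u)},\label{eq:L1}\\
\E\left[\zeta_p\right]&=\frac1{2p}\int_\R\left(\frac p{1-p}\right)^z\frac{z-p}{\Psi(z)\cosh(\pi u)}\,du.\label{eq:mean}
\end{align}
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Formula \eqref{eq:mean} gives the mean length $\E[\zeta_{1-\alpha/2}]-\E[\zeta_{\alpha/2}]$ of the equal-tailed credible interval. By \eqref{eq:main} at $h=0$, this interval covers $\theta$ with probability exactly $1-\alpha$.
\item The Ziv--Zakai method \cite{ZZ,BSEV} bounds the mean absolute error from below by $\frac12\int_0^\infty\E[1\wedge Z_t]dt$. We have $\frac12(1\wedge y)\leq y/(1+y)\leq1\wedge y$, with equality on the left only for $y\in\{0,1\}$. By \eqref{eq:L1}, that bound is therefore always within a factor $2$ of the truth, and it is exact if and only if $Z$ takes only the values $0$ and $1$.
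\end{enumerate}
\end{remark}

In the Brownian case the potential measure of $\xi$ has density $2(1\wedge e^{-x})$, and item (1) gives $\E[\zeta_p^+]=-2\log(1-p)$. Hence $\E[|\zeta_{1/2}|]=4\log2$, and the equal-tailed interval has mean length $4\log(2/\alpha-1)$.

Consider next a density or an intensity which jumps from $a$ to $b$. Up to a reflection we may take $0<a<b$. Then $Z_t=(a/b)^{N_{bt}}e^{(b-a)t}$, see \cite{Dachian}, where here and below $N$ is a Poisson process of rate $1$. Thus $\Psi(z)=a^zb^{1-z}-az-b(1-z)$, and \eqref{eq:L1} evaluates the efficiency bound of Ibragimov and Has'minskii as
\[\E\left[|\zeta_{1/2}|\right]=\sum_{k=0}^\infty\frac1{k!}\int_0^\infty\frac{t^k\,dt}{a^{-k}e^{at}+b^{-k}e^{bt}}.\]
Since $\xi$ has no positive jumps, the factors entering \eqref{eq:transform} are $\phi_+^\lambda(z)=z+\gamma_\lambda$ and $\phi_-^\lambda(z)=(\Psi(z)-\lambda)/(z-\gamma_\lambda)$, where $\gamma_\lambda$ is the largest real root of $\Psi=\lambda$.

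We now pass to finite samples. Let $P\neq Q$ be probability measures on an arbitrary measurable space, with densities $f$ and $g$ with respect to a measure $\mu$. They need not be equivalent. Let $X,X_1,X_2,\ldots$ be distributed as $f/g$ under $Q$, and let $\widehat X_1,\widehat X_2,\ldots$ be distributed as $g/f$ under $P$, all these variables being independent. Put $V_k=X_1\cdots X_k$ and $\widehat V_k=\widehat X_1\cdots\widehat X_k$, with $V_0=\widehat V_0=1$. We say that we are in the case ${\bf CP}_\kappa$, $\kappa>0$, if
\begin{equation}\label{eq:CP}
Z_t=V_{N_{\kappa t}},\quad \widehat Z_t=\widehat V_{\widehat N_{\kappa t}},\quad\text{so that}\quad\Psi(z)=\kappa\left(\int_{\{fg>0\}}f^zg^{1-z}d\mu-1\right),
\end{equation}
where the Poisson processes $N$ and $\widehat N$ are independent of each other and of the marks. With $f_k$ and $g_k$ the densities of $P^{\otimes k}$ and $Q^{\otimes k}$, we set
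\[e_k=\E\left[\frac{V_k}{1+V_k}\right]=\int\frac{f_kg_k}{f_k+g_k}\,d\mu^{\otimes k},\quad k\geq0.\]
These numbers are symmetric in $P$ and $Q$, and $e_0=1/2$. They are summable because $e_k\leq\frac12(\int\sqrt{fg}\,d\mu)^k$.

In the \emph{threshold model} one observes $n$ independent pairs $(D_i,Y_i)$. The variable $D_i$ is uniform on $[0,1]$ and, given $D_i$, the response $Y_i$ has law $P$ if $D_i\leq\theta$ and law $Q$ otherwise. Infima below are taken over all real-valued estimators. As the loss is convex, it does not matter whether randomization is allowed.

\begin{corollary}\label{cor:threshold}
Let $\theta$ be uniform on $[0,1]$ and let $\widehat\theta_{n,p}$ be its posterior quantile of order $p$ in the threshold model.
\begin{enumerate}
\item For any $n\geq0$ and $h\geq0$, we have $\P(\widehat\theta_{n,p}-\theta>h)=\E[(1-\tau_h)\rho_{\tau_h};\,\tau_h<1]$. Here $\rho$ and $\tau$ are given by \eqref{eq:rho} with $Z_t=\prod_{i\leq n:\,D_i\leq t}X_i$, the $X_i$ being independent of the $D_i$.
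\item For any $n\geq0$, the Bayes risk for the absolute error is
\begin{equation}\label{eq:curve}
\E\left[|\widehat\theta_{n,1/2}-\theta|\right]=\sum_{k=0}^n\frac{n+1-k}{(n+1)(n+2)}\,e_k.
\end{equation}
\item The minimax risk satisfies
\[\lim_{n\to\infty}\ n\inf_{\widehat\theta}\sup_{\theta\in[0,1]}\E_\theta\left[|\widehat\theta-\theta|\right]=\sum_{k=0}^\infty e_k,\]
and this constant equals \eqref{eq:L1} in the case ${\bf CP}_1$.
\end{enumerate}
\end{corollary}

For example, let the responses be binary labels, each flipped with probability $\eta\in(0,1/2)$. Then \eqref{eq:curve} is the exact Bayes learning curve of a threshold under classification noise, and the minimax constant is
\[\frac12\int_\R\frac{du}{\left(1-2\sqrt{\eta(1-\eta)}\cos\big(u\log\frac{1-\eta}{\eta}\big)\right)\cosh(\pi u)}.\]

Our last application is to the model of Hinkley \cite{Hinkley}. Here $Y_1,\ldots,Y_n$ are independent, with law $P$ for $i\leq\theta$ and law $Q$ for $i>\theta$, and $\theta\in\{0,\ldots,n\}$. The likelihood ratio is indexed by the integers, so that the model is not covered by ($\mathcal H$). Giving exponential weights to the candidate values of $\theta$ brings it back to our setting, at a cost which can be computed.

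\begin{corollary}\label{cor:hinkley}
In Hinkley's model, for any $P\neq Q$ and $n\geq1$,
\begin{equation}\label{eq:hinkley}
\sum_{k=1}^n\left(1-\frac k{n+1}\right)e_k\ \leq\ \inf_{\widehat\theta}\max_{0\leq\theta\leq n}\E_\theta\left[|\widehat\theta-\theta|\right]\ \leq\ e_1+\sum_{k=1}^\infty e_k.
\end{equation}
As $n\to\infty$, the difference between the two bounds tends to $e_1<1/2$.
\end{corollary}

For a shift of size $\delta$ in the mean of a normal variable of unit variance, \eqref{eq:CP} with $\kappa=1$ reads $\Psi(z)=e^{-\delta^2z(1-z)/2}-1$. Since $0\leq(1-e^{-x})^{-1}-x^{-1}-\frac12\leq x/12$ for $x>0$, formula \eqref{eq:L1} gives
\[0\leq\sum_{k=0}^\infty e_k-\frac{4\log2}{\delta^2}-\frac14\leq\frac{\delta^2}{96}.\]
For $\delta=1/2$ and all large $n$, the minimax risk in \eqref{eq:hinkley} thus lies between $10.84$ and $11.35$.

\section{Some results on ratios of exponential functionals}\label{sec:ratio}

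We write
\[{\rm I}=\int_0^\infty Z_t\,dt,\qquad\widehat{\rm I}=\int_0^\infty\widehat Z_t\,dt.\]
These variables are independent and, by \eqref{eq:zeta}, for $h\geq0$,
\begin{equation}\label{eq:event}
\{\zeta_p>h\}=\left\{p\int_h^\infty Z_t\,dt>(1-p)\Big(\widehat{\rm I}+\int_0^hZ_t\,dt\Big)\right\}.
\end{equation}
In this section we compute the probability of such events in the compound Poisson case. We allow an arbitrary independent variable in place of $\widehat{\rm I}$, since Corollary \ref{cor:hinkley} requires it. We first record two simple facts.

\begin{lemma}\label{lem:decay}
Under ($\mathcal H$), $\Re\Psi(z)\leq\Psi(\Re(z))<0$ for $0<\Re(z)<1$. Moreover, there is an a.s.\ finite $K$ such that $Z_t\leq Ke^{2\Psi(1/2)|t|}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The first inequality follows on taking moduli in \eqref{eq:Psi}. The function $\Psi$ is convex on $[0,1]$ and non-positive at both ends. If it vanished at an interior point it would vanish identically, and then $Z\equiv1$. Finally, $e^{-t\Psi(1/2)}Z_t^{1/2}$ and $e^{-t\Psi(1/2)}\widehat Z_t^{1/2}$, $t\geq0$, are non-negative martingales, so their paths are a.s.\ bounded.
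\end{proof}

The second fact is the classical calibration of posterior probabilities. Related identities for ratios of independent exponential functionals appear in \cite{ABCPSV}.

\begin{lemma}\label{lem:unif}
In the case ${\bf CP}_\kappa$, the variable $\widehat{\rm I}/(\widehat{\rm I}+{\rm I})$ is uniform on $(0,1)$. Equivalently,
\begin{equation}\label{eq:unif}
\P\big(y\,{\rm I}>\widehat{\rm I}\,\big)=\frac y{1+y},\quad y\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be uniform on $[0,T]$ and let $(D_i)$ be an independent Poisson point process of rate $\kappa$ on $[0,T]$. Attach to the points independent responses $Y_i$, of law $P$ if $D_i\leq\theta$ and of law $Q$ otherwise. Given the data, $\theta$ has a density proportional to
\begin{equation}\label{eq:lik}
L(t)=\prod_{D_i\leq t}f(Y_i)\prod_{D_i>t}g(Y_i).
\end{equation}
Hence $\int_0^\theta L/\int_0^TL$ is uniform. Given $\theta$, the process $L(\theta+\cdot)/L(\theta)$ has the law of $Z$ on $[-\theta,T-\theta]$, apart from its values at jump times. Therefore $\int_{-UT}^0Z/\int_{-UT}^{(1-U)T}Z$ is uniform, and we let $T\to\infty$.
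\end{proof}

\begin{proposition}\label{prop:key}
Consider the case ${\bf CP}_\kappa$, and let $J$ be a random variable with values in $(0,\infty]$, independent of $(Z_t)_{t\geq0}$. For $h\geq0$ and $p\in[0,1)$, set
\[v(h,p)=\P\left(p\int_h^\infty Z_t\,dt>(1-p)\Big(J+\int_0^hZ_t\,dt\Big)\right),\qquad F(p)=v(0,p).\]
Then
\begin{equation}\label{eq:key}
v(h,p)=\E\left[F(\rho_{\tau_h});\ \tau_h<\infty\right].
\end{equation}
\end{proposition}

\begin{proof}
By a linear change of time we may take $\kappa=1$. Both sides vanish for $p=0$ and equal $F(p)$ for $h=0$, so let $p,h>0$. We view $Z_t$, $t\geq0$, as the product of the marks in $(0,t]$ of a marked Poisson process with points $T_1<T_2<\cdots$, independent of $J$. Let $A$ be the event which defines $v(h,p)$.

For $0<s\leq h/p$, the interval $B_s=(h-ps,\,h+(1-p)s)$ has length $s$. These intervals increase to $B_{h/p}=(0,h/p)$. If $B_s$ contains no point, then $Z$ is constant on $B_s$, so that
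\begin{equation}\label{eq:cancel}
p\int_h^{h+(1-p)s}Z_t\,dt=(1-p)\int_{h-ps}^hZ_t\,dt,
\end{equation}
and these two terms cancel in the inequality which defines $A$.

With probability $e^{-h/p}$ there is no point in $B_{h/p}$. In this case $A$ becomes $\{p\int_{h/p}^\infty Z_t\,dt>(1-p)J\}$, which has conditional probability $F(p)$.

Otherwise there is a.s.\ a unique point $t\in B_{h/p}$ such that $B_{s(t)}$ contains no point, where $s(t)$ is determined by $t\in\partial B_{s(t)}$. We apply Mecke's formula, see \cite[Theorem 4.1]{LP}. Thus we fix $t$, add at $t$ a point with an independent mark $X$, and require that $B_s$ be empty, where $s=s(t)$. This requirement has probability $e^{-s}$. Conditionally on it, delete $B_s$ together with the added point, and close the gap by shifting the points on its right by $-s$. The result is again a marked Poisson process on $(0,\infty)$, so it defines a copy $Z'$ of $(Z_r)_{r\geq0}$ which is independent of $X$ and $J$. Put $h'=h-ps$. Whichever endpoint of $B_s$ carries the added point, we have $Z_r=Z'_r$ for $r<h'$ and $Z_{r+s}=XZ'_r$ for $r>h'$. By \eqref{eq:cancel}, the event $A$ becomes
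\[\left\{pX\int_{h'}^\infty Z'_r\,dr>(1-p)\Big(J+\int_0^{h'}Z'_r\,dr\Big)\right\},\]
which has probability $\E[v(h-ps,p\circ X)]$. The map $t\mapsto s(t)$ preserves the Lebesgue measure on $(0,h/p)$, because $B_s$ has length $s$. Integrating over $t$, we obtain
\begin{equation}\label{eq:renewal}
v(h,p)=e^{-h/p}F(p)+\int_0^{h/p}e^{-s}\,\E\left[v(h-ps,p\circ X)\right]ds.
\end{equation}

Now $\rho_t=p$ for $t<T_1$, while $C_{T_1}=pT_1$ and $\rho_{T_1}=p\circ X_1$. Hence \eqref{eq:renewal} is the case $n=1$ of
\begin{equation}\label{eq:iterate}
v(h,p)=\E\left[F(\rho_{\tau_h});\,C_{T_n}>h\right]+\E\left[v(h-C_{T_n},\rho_{T_n});\,C_{T_n}\leq h\right],
\end{equation}
and this case is trivially true when $p=0$ or $h=0$. Since $\rho_{T_n+t}=\rho_{T_n}\circ Z''_t$, with $Z''$ a copy of $Z$ independent of the past, \eqref{eq:iterate} follows for all $n$ by induction.

The last term of \eqref{eq:iterate} is at most $\E[F(\rho_{T_n})]$, as $v$ is non-increasing in $h$. By Lemma \ref{lem:decay} we have $\rho_{T_n}\to0$ a.s., and $F(0+)=F(0)=0$ because ${\rm I}<\infty$ and $J>0$. So this term tends to $0$. The events $\{C_{T_n}>h\}$ increase to $\{\tau_h<\infty\}$, and \eqref{eq:key} follows.
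\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The clock $C$ is continuous, strictly increasing until $Z$ is killed and constant afterwards. Hence, for measurable $\varphi,\chi\geq0$, we have pathwise
\begin{equation}\label{eq:cov}
\int_0^\infty\varphi(h)\chi(\tau_h)\I_{\{\tau_h<\infty\}}dh=\int_0^\infty\varphi(C_t)\chi(t)\rho_t\,dt.
\end{equation}
Both sides of \eqref{eq:main} are bounded and right-continuous in $h$. By \eqref{eq:cov} and the uniqueness of Laplace transforms, \eqref{eq:main} is therefore equivalent to
\begin{equation}\label{eq:laplace}
\E\left[\int_0^{(\zeta_p^T)^+}e^{-\lambda h}dh\right]=\E\left[\int_0^T\left(1-\frac tT\right)e^{-\lambda C_t}\rho_t^2\,dt\right]\quad\text{for all }\lambda>0.
\end{equation}
Note that the two random integrals in \eqref{eq:laplace} are bounded by $1/\lambda$.

\subsection{Proof of \eqref{eq:main} in the case $T=\infty$}
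In the case ${\bf CP}_\kappa$ we apply Proposition \ref{prop:key} with $J=\widehat{\rm I}$. By Lemma \ref{lem:unif} we have $F(p)=p$, and \eqref{eq:main} follows from \eqref{eq:event}.

For a general $Z$, take Poisson processes $N,\widehat N$ of rate $1$, independent of each other and of $Z$, and set
\[Z^{(n)}_t=Z_{N_{nt}/n},\qquad Z^{(n)}_{-t}=\widehat Z_{\widehat N_{nt}/n},\qquad t\geq0.\]
Let $Q$ be the law of $Z_{1/n}$ and $P$ the law of $1/\widehat Z_{1/n}$, both regarded as measures on $[0,\infty]$. By \eqref{eq:dual}, $P(dy)=yQ(dy)$ on $(0,\infty)$, while $P(\{0\})=Q(\{\infty\})=0$. Thus $f(y)/g(y)=y$, and $P\neq Q$ by ($\mathcal H$). It follows that $Z^{(n)}$ belongs to the case ${\bf CP}_n$ for this pair, so that it satisfies \eqref{eq:laplace} with $T=\infty$.

By the strong law of large numbers, a.s., $N_{nt}/n\to t$ for all $t\geq0$, and $N_s\geq s/2-K'$ for all $s\geq0$ and some finite $K'$. The same holds for $\widehat N$. Therefore $Z^{(n)}_t\to Z_t$ at every continuity point of $Z$. By Lemma \ref{lem:decay}, we also have $\sup_nZ_t^{(n)}\leq K''e^{\Psi(1/2)|t|}$ with $K''$ finite. Thus $Z^{(n)}\to Z$ in $L^1(\R)$ a.s.

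Since \eqref{eq:zeta} has a unique solution, the quantiles of $Z^{(n)}$ converge a.s.\ to $\zeta_p$. Since $p\circ x\leq px/(1-p)$, dominated convergence shows that the corresponding clocks converge a.s., and then so do the integrals on the right-hand side of \eqref{eq:laplace}. We conclude by bounded convergence that $Z$ satisfies \eqref{eq:laplace}.

Taking $h=0$ in \eqref{eq:main}, we see in particular that \eqref{eq:unif} holds for every $Z$ satisfying ($\mathcal H$).

\subsection{Proof of \eqref{eq:main} in the case $T<\infty$}
For $q>0$, let ${\bf e}_q$ and $\widehat{\bf e}_q$ be exponential variables of rate $q$, independent of each other and of $Z$. The process $Z\,\I_{(-\widehat{\bf e}_q,{\bf e}_q)}$ satisfies ($\mathcal H$) and has exponent $\Psi-q$. The sum ${\bf e}_q+\widehat{\bf e}_q$ has density $q^2Te^{-qT}$, and the ratio $\widehat{\bf e}_q/({\bf e}_q+\widehat{\bf e}_q)$ is uniform and independent of the sum. Applying the previous case to this process, we get
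\begin{align*}
\int_0^\infty q^2Te^{-qT}\,\E\left[\int_0^{(\zeta_p^T)^+}e^{-\lambda h}dh\right]dT&=\E\left[\int_0^\infty e^{-qt}e^{-\lambda C_t}\rho_t^2\,dt\right]\\
&=\int_0^\infty q^2e^{-qT}\,\E\left[\int_0^T(T-t)e^{-\lambda C_t}\rho_t^2\,dt\right]dT.
\end{align*}
As $q$ is arbitrary, \eqref{eq:laplace} holds, for each $\lambda$, for almost every $T$. The map $T\mapsto\zeta_p^T$ is a.s.\ continuous, so both sides of \eqref{eq:laplace} are continuous in $T$. Hence the identity holds for all $T$.

\subsection{Proof of \eqref{eq:transform}}
For $\lambda\geq0$ put ${\rm I}_\lambda=\int_0^{{\bf e}_\lambda}Z_t\,dt$, with ${\bf e}_0=\infty$, and $M_\lambda(z)=\E[{\rm I}_\lambda^z]$. Throughout, $0<\Re(z)<1$. By \eqref{eq:unif} and independence,
\begin{equation}\label{eq:reflect}
M_0(z)\,\E\big[\widehat{\rm I}^{\,-z}\big]=\frac{\pi z}{\sin(\pi z)}.
\end{equation}
In particular these two expectations, and hence also $M_\lambda(z)$, converge absolutely. We have
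\[{\rm I}_\lambda^z=z\int_0^{{\bf e}_\lambda}\I_{\{Z_t>0\}}Z_t\Big(\int_t^{{\bf e}_\lambda}Z_s\,ds\Big)^{z-1}dt.\]
Taking expectations, first for real $z$, and using the Markov property, we recover the functional equation of \cite{CPY,MZ},
\begin{equation}\label{eq:fe}
M_\lambda(z)=\frac z{\lambda-\Psi(z)}M_\lambda(z-1).
\end{equation}
We also need the following result, which extends the factorization of \cite{PPS} to all L\'evy processes. It is stated in \cite{PS} for the process $-\xi$, which exchanges the two factors.

\begin{proposition}[Patie and Savov {\cite[Section 2]{PS}}, see also {\cite[Section 3.1]{MS}}]\label{prop:PS}
If ${\rm I}_\lambda<\infty$ a.s., then $\phi_+^\lambda(0)>0$ and, for $0<\Re(z)<1$,
\[M_\lambda(z-1)=\phi_+^\lambda(0)\,\Gamma(z)\,\frac{W_{\phi_+^\lambda}(1-z)}{W_{\phi_-^\lambda}(z)}.\]
\end{proposition}

Fix $\lambda>0$ and put $k=\phi_+^\lambda(0)/\phi_+^0(0)$. Proposition \ref{prop:PS} and \eqref{eq:fe} give
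\begin{equation}\label{eq:ratios}
\frac{M_0(z)}{zM_\lambda(z-1)}=\frac{-1}{k\Psi(z)\Theta_\lambda(z)},\qquad\frac{M_\lambda(z)}{M_0(z)}=\frac{-k\Psi(z)\Theta_\lambda(z)}{\lambda-\Psi(z)}.
\end{equation}

Let $A_h=\widehat{\rm I}+\int_0^hZ_t\,dt$. By \eqref{eq:event}, $\zeta_{1/(1+c)}>h$ if and only if $\int_h^\infty Z_t\,dt>cA_h$. By the Markov property at time $h$, the left-hand side of \eqref{eq:transform} is therefore $M_0(z)S(z)/z$, where
\[S(z)=\int_0^\infty e^{-\lambda h}\,\E\left[Z_h^zA_h^{-z};\,Z_h>0\right]dh.\]
We use the Markov property once more, and then substitute $y=\int_h^{{\bf e}_\lambda}Z_s\,ds$ and $r=y/(\widehat{\rm I}+{\rm I}_\lambda-y)$. This gives
\begin{align*}
M_\lambda(z-1)S(z)&=\E\left[\int_0^{{\bf e}_\lambda}\I_{\{Z_h>0\}}Z_h\Big(\int_h^{{\bf e}_\lambda}Z_s\,ds\Big)^{z-1}A_h^{-z}\,dh\right]\\
&=\E\left[\int_0^{{\rm I}_\lambda}y^{z-1}\big(\widehat{\rm I}+{\rm I}_\lambda-y\big)^{-z}dy\right]=\E\left[\int_0^{{\rm I}_\lambda/\widehat{\rm I}}\frac{r^{z-1}}{1+r}\,dr\right].
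\end{align*}
For real $z$ all the integrands are non-negative and the last expression is at most $\pi/\sin(\pi z)$. This justifies the use of Fubini's theorem for complex $z$.

For $\Re(w)=\sigma$ we have
\[\int_0^\infty y^{-w-1}\int_0^y\frac{r^{z-1}}{1+r}\,dr\,dy=\frac\pi{w\sin(\pi(z-w))},\]
and the right-hand side is integrable along this line. Moreover, $\E[({\rm I}_\lambda/\widehat{\rm I})^\sigma]<\infty$. Mellin inversion, Fubini's theorem and \eqref{eq:reflect} thus yield
\begin{align*}
M_\lambda(z-1)S(z)&=\frac1{2i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{\E\big[({\rm I}_\lambda/\widehat{\rm I})^w\big]}{w\sin(\pi(z-w))}\,dw\\
&=\frac\pi{2i}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{M_\lambda(w)}{M_0(w)}\,\frac{dw}{\sin(\pi w)\sin(\pi(z-w))}.
\end{align*}
Together with \eqref{eq:ratios}, this proves \eqref{eq:transform}. \qed

\section{Proof of the corollaries}\label{sec:cor}

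\subsection{Corollary \ref{cor:risk}}
By \eqref{eq:main} and \eqref{eq:cov},
\[\E\left[\big((\zeta_p^T)^+\big)^m\right]=m\int_0^T\left(1-\frac tT\right)\E\left[C_t^{m-1}\rho_t^2\right]dt,\]
and expanding $C_t^{m-1}$ gives the moment formula. The process $\rho$ is a bounded supermartingale, being an increasing concave function of the supermartingale $Z$. Since $\tau_h\geq h$, optional stopping bounds \eqref{eq:main} by $\E[\rho_h]$. The tail estimate follows from $y/(1+y)\leq y^x$.

Next, let $\widehat\rho_t=(1-p)\circ\widehat Z_t$. From \eqref{eq:dual} and the relation $pZ_t(1-\rho_t)=(1-p)\rho_t$ we get
\[\E\big[\widehat\rho_t^{\,2}\big]=\E\left[Z_t(1-\rho_t)^2\right]=\frac{1-p}p\,\E\left[\rho_t(1-\rho_t)\right].\]
By Remark \ref{rem:left} and the case $m=1$,
\begin{equation}\label{eq:parts}
\begin{split}
\E\left[(\zeta_p^T)^+\right]&=\int_0^T\left(1-\frac tT\right)\E\left[\rho_t^2\right]dt,\\
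\E\left[(\zeta_p^T)^-\right]&=\frac{1-p}p\int_0^T\left(1-\frac tT\right)\E\left[\rho_t(1-\rho_t)\right]dt.
\end{split}
\end{equation}
Hence $\E[\ell_p(\zeta_p^T)]=(1-p)\int_0^T(1-t/T)\E[\rho_t]dt$, which is \eqref{eq:risk}.

Finally, for $y\geq0$ and $z=\frac12+iu$, the Fourier transform of $1/\cosh(\pi u)$ and its derivative give
\[\frac y{1+y}=\frac12\int_\R\frac{y^z\,du}{\cosh(\pi u)},\qquad\frac y{(1+y)^2}=\frac12\int_\R\frac{z\,y^z\,du}{\cosh(\pi u)}.\]
At $y=pZ_t/(1-p)$ the left-hand sides are $\rho_t$ and $\rho_t(1-\rho_t)$. By Lemma \ref{lem:decay}, $\int_0^\infty\E[Z_t^z]dt=-1/\Psi(z)$ and Fubini's theorem applies. This proves \eqref{eq:L1}. It also proves \eqref{eq:mean}, since \eqref{eq:parts} shows that $\E[\zeta_p]=\int_0^\infty\E[\rho_t-\rho_t(1-\rho_t)/p]dt$.

\subsection{Corollary \ref{cor:threshold}}
Let the sample size be a Poisson variable of mean $\kappa$. As in the proof of Lemma \ref{lem:unif}, the error of the posterior quantile is then distributed as $\zeta_p^1$ in the case ${\bf CP}_\kappa$. The right-hand side of \eqref{eq:main} with $T=1$ depends only on $(Z_t)_{0\leq t\leq1}$, and we condition it on $N_\kappa=n$. Both sides take the form $\sum_ne^{-\kappa}\kappa^na_n/n!$, with bounded coefficients $a_n$ which do not depend on $\kappa$. Identifying the coefficients proves (1). The same argument applied to \eqref{eq:risk} gives
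\[\E\left[|\widehat\theta_{n,1/2}-\theta|\right]=\sum_{k=0}^ne_k\binom nk\int_0^1t^k(1-t)^{n-k+1}dt,\]
which is \eqref{eq:curve}.

The minimax risk is at least the Bayes risk, so the lower bound in (3) follows from \eqref{eq:curve}. For the upper bound, fix $\epsilon\in(0,1)$, put $\kappa=(1-\epsilon)n$ and draw an independent Poisson variable $\nu$ of mean $\kappa$. If $\nu>n$, we estimate $\theta$ by $1/2$. Otherwise we keep the first $\nu$ observations and add a simulated Poisson point process of rate $\kappa$ on $\R\setminus[0,1]$, with responses of law $P$ on the left and of law $Q$ on the right. These data determine the likelihood on $\R$ up to a constant factor, through \eqref{eq:lik} on growing intervals, and we take its median.

Without the restriction $\nu\leq n$, the error would have the law of $\zeta_{1/2}$ in the case ${\bf CP}_\kappa$, for every $\theta\in[0,1]$. Since $\int_0^\infty\P(N_{\kappa t}=k)dt=1/\kappa$, formula \eqref{eq:L1} gives $\E[|\zeta_{1/2}|]=\kappa^{-1}\sum_{k\geq0}e_k$. The risk of our estimator is thus at most $\kappa^{-1}\sum_{k\geq0}e_k+\P(\nu>n)$, and the last term is exponentially small in $n$. Letting $n\to\infty$ and then $\epsilon\to0$ proves (3).

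\subsection{Corollary \ref{cor:hinkley}}
Let $E_k,E'_k$, $k\in\mathbb Z$, be independent standard exponential variables, independent of everything else.

\subsubsection{The lower bound}
For any $Z$ satisfying ($\mathcal H$) and any $x\geq0$, we have
\[\widehat{\rm I}\wedge x{\rm I}=\int_0^\infty xZ_t\,\I_{\{x\int_t^\infty Z_sds\,\leq\,\widehat{\rm I}\}}\,dt.\]
The Markov property and \eqref{eq:unif} then give
\begin{equation}\label{eq:min}
\E\big[\widehat{\rm I}\wedge x{\rm I}\big]=\int_0^\infty\E\left[\frac{xZ_t}{1+xZ_t}\right]dt.
\end{equation}

Let $\theta$ be uniform on $\{0,\ldots,n\}$ and write $L_k=\prod_{i\leq k}f(y_i)\prod_{i>k}g(y_i)$. For $t\in(j-1,j)$, comparing an estimator $\widehat\theta$ with $t$ is a test of $\{\theta<j\}$ against $\{\theta\geq j\}$. The set of those $t$ for which this test fails has measure at most $|\widehat\theta-\theta|$. Bounding the error of each test by the Bayes error, and then using Jensen's inequality for the concave function $(a,b)\mapsto a\wedge b$, we get
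\begin{align*}
(n+1)\,\E\left[|\widehat\theta-\theta|\right]&\geq\sum_{j=1}^n\int\Big(\sum_{k<j}L_k\Big)\wedge\Big(\sum_{k\geq j}L_k\Big)d\mu^{\otimes n}\\
&\geq\sum_{j=1}^n\int\E\Big[\Big(\sum_{k<j}E_kL_k\Big)\wedge\Big(\sum_{k\geq j}E_kL_k\Big)\Big]d\mu^{\otimes n}=:m_n.
\end{align*}
If $L_{j-1}=0$, then one of the two sums in the $j$-th term vanishes. We may therefore divide by $L_{j-1}$ and integrate against $L_{j-1}d\mu^{\otimes n}$, which gives
\[m_n=\sum_{a+b=n-1}\E\Big[\Big(\sum_{k=0}^aE'_k\widehat V_k\Big)\wedge\Big(X\sum_{k=0}^bE_kV_k\Big)\Big],\]
the sum being over non-negative integers $a$ and $b$.

Fix $r\in(0,1)$. In the case ${\bf CP}_1$, replace each mark on both half-lines by $0$, independently, with probability $1-r$. The new process satisfies ($\mathcal H$), with exponent $r(\Psi+1)-1$. Its functionals $\widehat{\rm I}$ and ${\rm I}$ are distributed as $\sum_{k=0}^aE'_k\widehat V_k$ and $\sum_{k=0}^bE_kV_k$, where the pair $(a,b)$ is drawn with probabilities $(1-r)^2r^{a+b}$. Applying \eqref{eq:min} with $x=X$, we find
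\[(1-r)^2\sum_{n\geq1}r^{n-1}m_n=\sum_{k\geq0}r^ke_{k+1}.\]
Hence $m_n=\sum_{k=1}^n(n+1-k)e_k$, which proves the lower bound.

\subsubsection{The upper bound}
We extend the sample by simulating independent $Y_i$, of law $P$ for $i\leq0$ and of law $Q$ for $i>n$. The extended data determine the likelihoods $L_k$, $k\in\mathbb Z$, up to a common factor, and we set
\[\widetilde\theta=\min\Big\{j\in\mathbb Z;\ \sum_{k\leq j}E_kL_k\geq\sum_{k>j}E_kL_k\Big\}.\]
The law of $\widetilde\theta-\theta$ does not depend on $\theta$. So we take $\theta=0$, and $L_k=V_k$, $L_{-k}=\widehat V_k$ for $k\geq0$.

Put $T_0=0$ and $T_j=E_1+\cdots+E_j$, and let $Z_t=X_2\cdots X_j$ for $t\in[T_{j-1},T_j)$, $j\geq1$. Then $(Z_t)_{t\geq0}$ and $\widehat{\rm I}=\sum_{k\leq0}E_kL_k$ are as in the case ${\bf CP}_1$, and they are independent of $X_1$. With $J=\widehat{\rm I}/X_1\in(0,\infty]$, we have, for $j\geq0$,
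\[\{\widetilde\theta>j\}=\left\{\int_{T_j}^\infty Z_t\,dt>J+\int_0^{T_j}Z_t\,dt\right\}.\]
We apply Proposition \ref{prop:key} with this $J$. By \eqref{eq:unif}, $F(p)=\E[p\circ X_1]$, so that $\P(\widetilde\theta>0)=F(1/2)=e_1$. By \eqref{eq:key} and \eqref{eq:cov},
\[\int_0^\infty v(h,p)\,dh=\int_0^\infty\E\left[\rho_tF(\rho_t)\right]dt=\sum_{k\geq0}\E\left[(p\circ V_k)(p\circ V_{k+1})\right].\]
Write $\beta_k=V_k/(1+V_k)=\frac12\circ V_k$. Mecke's formula gives
\begin{align*}
\sum_{j\geq1}\P(\widetilde\theta>j)&=\int_0^\infty\P\left(X\int_h^\infty Z_t\,dt>J+\int_0^hZ_t\,dt\right)dh\\
&=\int_0^\infty\E\left[v\big(h,\tfrac12\circ X\big)\right]dh=\sum_{k\geq1}\E\left[\beta_k\beta_{k+1}\right].
\end{align*}
Thus $\E[\widetilde\theta^+]=e_1+\sum_{k\geq1}\E[\beta_k\beta_{k+1}]$.

Ties in the definition of $\widetilde\theta$ have probability zero, because $E_0L_0=E_0$ has a continuous law. Exchanging $P$ and $Q$, we therefore get $\E[\widetilde\theta^-]=e_1+\sum_{k\geq1}\E[\widehat\beta_k\widehat\beta_{k+1}]$, where $\widehat\beta_k=\widehat V_k/(1+\widehat V_k)$. Changing the measure from $P^{\otimes(k+1)}$ to $Q^{\otimes(k+1)}$, we have
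\[\E\big[\widehat\beta_k\widehat\beta_{k+1}\big]=\E\left[V_{k+1}(1-\beta_k)(1-\beta_{k+1})\right]=\E\left[(1-\beta_k)\beta_{k+1}\right].\]
Adding the two parts, we conclude that
\[\E\big[|\widetilde\theta|\big]=2e_1+\sum_{k\geq1}e_{k+1}=e_1+\sum_{k\geq1}e_k,\]
which is the upper bound in \eqref{eq:hinkley}. \qed

\end{document}
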